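# Approximating Hierarchical Clusterings and Pants Decompositions via Layers of Scales

Claude

*Autonomous unpublished manuscript*

## Abstract

Consider a set $P$ of $n$ points in the Euclidean plane. A hierarchy on $P$ is obtained by splitting $P$ into two parts and then splitting each part recursively. Two measures of its length have been studied. One is the total perimeter of the convex hulls of its clusters. The other is the total length of disjoint closed curves surrounding the clusters, which form a *pants decomposition*. For the first measure only a constant-factor approximation was known, and Eppstein remarked that an approximation scheme may be difficult to obtain. For the second, Poon and Thite gave a scheme with running time $n^{O(1/\varepsilon^2)}$.

We give deterministic $(1+\varepsilon)$-approximation algorithms for both problems that run in time $f(\varepsilon)\,n\log n$. They divide the scales of the input into layers and solve each layer independently. For pants decompositions the analysis rests on two geometric lemmas, one on merging polygons by curves of linear total length and one on thickening points into convex cells.

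## 1. Introduction

Let $P$ consist of $n\ge 2$ points of $\mathbb R^2$. A hierarchical clustering organizes $P$ into a binary tree of nested clusters. If every cluster has to be fenced in, two questions arise. (1) How short can the fences be in total, if they may cross? (2) How short can they be if they may not? In the first case each fence is the boundary of a convex hull. In the second case the fences cut the punctured plane into discs with two holes, known as pairs of pants.

The second question is the older one. According to [8] it was proposed by J. Erickson and K. Whittlesey. On a general surface, a given pants decomposition can be shortened optimally within its homotopy class, see [7], but this does not determine which class to use. For the punctured plane, S.-H. Poon and S. Thite [16] described an approximation scheme based on guillotine subdivisions, with running time $n^{O(1/\varepsilon^2)}$. D. Eppstein [8] then showed that a compressed quadtree gives a constant-factor approximation in time $O(n\log n)$. So one has had to choose between accuracy and speed.

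The first question was introduced in [8], where the same quadtree is shown to give a constant factor. That paper also exhibits a point set whose optimal clustering has overlapping hulls. It concludes that a polynomial-time approximation scheme may be difficult to find, since the method of [16] needs disjoint curves. To our knowledge, no such scheme has appeared since.

## 2. Our contribution

We give a single algorithm that answers both questions up to a factor $1+\varepsilon$ in near-linear time. The precise statements use the following notions.

**Definition 1.** A *hierarchy* on a finite set is a rooted binary tree whose leaves are the elements of the set. Its *clusters* are the sets of leaves below its internal nodes. The *perimeter* of a planar set is that of its convex hull, where a segment counts twice its length.

**Definition 2.** A *system* is a finite family of disjoint simple closed polygonal curves. Given disjoint objects (points or polygons), a *pants decomposition* is a system that avoids the objects and has exactly one curve for each cluster of some hierarchy on them. This curve encloses precisely the objects of its cluster.

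The optimal length of a pants decomposition is an infimum. As in [16], the curves that we output may touch each other and the points, and an arbitrarily small perturbation separates them. As in [8], running times refer to the usual model for compressed quadtrees, with arithmetic and bit operations on coordinates.

### 2.1 The result on clustering

**Theorem 1.** *There is a computable function $f$ such that, for every $\varepsilon>0$, a hierarchy on $P$ whose total cluster perimeter is at most $1+\varepsilon$ times the minimum can be computed deterministically in time $f(\varepsilon)\,n\log n$.*

This settles the question left by [8].

### 2.2 The result on pants decompositions

**Theorem 2.** *There is a computable function $f$ such that, for every $\varepsilon>0$, a pants decomposition of $P$ whose length is at most $1+\varepsilon$ times the optimum can be computed deterministically in time $f(\varepsilon)\,n\log n$. The same holds if the outermost curve is omitted, as it is in [8].*

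For fixed $\varepsilon$, this combines the accuracy of [16] with the running time of [8]. Both functions $f$ grow very quickly, so the results are of theoretical interest only.

We use several familiar ideas. Shifted grids go back to [13, 1], a random choice of scales appears in [9], and shifts by multiples of a fixed fraction appear in [6]. Using circle packings to separate planar graphs is the idea of [15]. That a curve of finite length is nearly straight at most scales is an elementary form of a principle of P. Jones [14].

In §3 we describe the algorithm and reduce its analysis to two properties. We verify them for clustering in §4 and for pants decompositions in §5, which contains most of the work. Open questions are collected in §6.

## 3. A general framework for approximating hierarchies

The idea is to cut the plane into nested convex cells at scales that differ by a large factor, and to insist that the points of every cell form a cluster. It remains to combine, within each cell, a bounded number of smaller cells. This seriously harms only those clusters of an optimal solution whose size is close to one of the chosen scales, and on average these carry little of the cost.

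Throughout, $0<\varepsilon\le1$. The letter $c$ denotes absolute constants and $C$ denotes constants that depend only on $\varepsilon$. Their values may change between occurrences. They never depend on the parameters $k$ and $p$ of §3.2, which are chosen last.

### 3.1 Solutions and cells

A *solution* is a hierarchy in the first problem and a pants decomposition in the second. Its *members* are its clusters or its curves. The *size* of a member is its perimeter or its length, respectively. The cost $|S|$ of a solution $S$ is the sum of these sizes.

A curve can be longer than a curve around it. We therefore define the *rank* of a member as the minimum size among itself and its ancestors. The points of a member of rank $r$ have diameter at most $r/2$.

A member is *large at scale $\gamma$* if its rank exceeds $\gamma$. The large members form a top part of the hierarchy. If there are $M$ of them, removing them leaves $M+1$ subtrees, which we call *clumps*. The root of a clump is a point or a member of size at most $\gamma$.

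Fix an integer $Q=Q(\varepsilon)\ge1$. Let $\mathcal L(\gamma)$ consist of the lines
$$ax+by\in\gamma\mathbb Z,\qquad (a,b)\in\mathbb Z^2,\quad 0<\max(|a|,|b|)\le Q .$$
The open convex faces of this arrangement are the *$\gamma$-cells*. We use three facts.

- Every $\gamma$-cell lies in a square of the lattice $\gamma\mathbb Z^2$, and each such square contains at most $C$ cells.
- $\mathcal L(2\gamma)\subseteq\mathcal L(\gamma)$.
- $\mathcal L(\gamma)$ contains the line through any two lattice points whose coordinates differ by at most $Q\gamma$.

We assume that no input point lies on any line under consideration. An infinitesimal translation of $P$ ensures this. A cell is *occupied* if it contains an input point. A clump at scale $\gamma$ meets at most $C$ cells, so at most $C(M+1)$ cells are occupied.

For a finite family $\mathcal Z$ of $\gamma$-cells, let $\operatorname{opt}(\mathcal Z)$ be the optimal cost when the cells take the place of the points. For pants decompositions, this means the supremum of the optimal lengths over all choices of one compact convex polygon inside each cell. If $|\mathcal Z|=1$, then $\operatorname{opt}(\mathcal Z)=0$.

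We shall prove that for a suitable $Q$ both problems have the following two properties. In each, $S$ is any solution for any finite point set, and $M$ is the number of its members that are large at scale $\gamma$.

**Property A (cutting).** *For every occupied $\gamma$-cell $Z$ there is a solution $S_Z$ for the points in $Z$, each of whose members is either a copy or new, such that:*

1. *Every copy comes from a member of $S$ that is not large and has a point in $Z$. Its size and rank are at most those of that member. Each member of $S$ has at most one copy in $S_Z$.*
2. *The new members of all the $S_Z$ have total size at most $C\gamma(M+1)$.*

**Property B (thickening).** *If the large members of $S$ have total size $L$, and $\mathcal Z$ is the family of occupied $\gamma$-cells, then*
$$\operatorname{opt}(\mathcal Z)\le(1+\varepsilon)L+C\gamma(M+1).$$

### 3.2 The algorithm

Let $k$ be a large integer, let $K=2^k$, and let $p>Q$ be a large odd prime. Let $D$ be the longer side of the bounding box of $P$. We make one trial for every $s\in\{1,\dots,k\}$ and every $j_1,j_2\in\{0,\dots,p-1\}$.

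In a trial we put $\gamma_i=2^{-s}K^{-i}D$ for $i\ge0$, and move the origin to $\gamma_0(j_1/p,j_2/p)$. The $\gamma_i$-cells form *level $i$*. The whole plane is the only cell of level $-1$. The occupied cells form a tree under inclusion, which we stop at cells containing a single point.

For each node with at least two children, we take an optimal solution for the family of its children. Substituting these solutions into one another gives a solution for $P$. Its cost is at most the *value* of the trial,
$$V=\sum_{Z}\operatorname{opt}(\text{children of }Z).$$
We return the solution of the trial with the least value.

The children of a node at level $i-1$ lie in a square of side $(K+2)\gamma_i$. Up to scaling and translation, the number of possible families of children is therefore bounded in terms of $Q$ and $K$. We solve all of them in advance.

For clustering, we simply try all hierarchies. For pants decompositions, we use the standard fact that pulling disjoint curves taut among polygonal obstacles creates no crossings, see [12] for such curves. Thus $\operatorname{opt}(\mathcal Z)$ is attained by closed walks on the corners of the cells that may touch but do not cross. Their total length is bounded, and so is their number of edges. We try all such walks, together with all orders of the walks along shared edges. The walks chosen for a node lie in its closure and avoid its children, so walks of different nodes do not cross.

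To build the tree, map each point $(x,y)$ to the vector of all the values $ax+by$ that define $\mathcal L$. Two points share a level-$i$ cell exactly when their images share a grid cube of side $\gamma_i$. The dimension is at most $(2Q+1)^2$. Hence the fewer than $n$ branching nodes can be read off a compressed quadtree of the images, which takes time $Cn\log n$ to build [4, 11]. The total running time is $f(\varepsilon)\,n\log n$.

### 3.3 Cost of the computed solution

**Lemma 1.** *Suppose that Properties A and B hold. For every solution $S$ for $P$, the average value of a trial is at most $(1+\varepsilon+C/k+C/p)\,|S|$.*

*Proof.* Fix a trial. Write $\ell_e$ and $r_e$ for the size and rank of a member $e$ of $S$. Let $M_i$ count the members of rank greater than $\gamma_i$. The root has rank at least $2D$, so $M_i\ge1$.

Put $\gamma_{-1}=\infty$. *Layer $i$* consists of the members with $\gamma_i<r_e\le\gamma_{i-1}$. A member of layer $i$ is *cut* if its points occupy more than one cell of level $i-1$.

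Let $V_i$ be the contribution to $V$ of the nodes at level $i-1$. Property B gives
$$V_0\le(1+\varepsilon)\sum_{e\in\text{layer }0}\ell_e+C\gamma_0M_0 .$$

For $i\ge1$, apply Property A at scale $\gamma_{i-1}$, and then Property B at scale $\gamma_i$ to each $S_Z$. A member of $S_Z$ of size $\ell$ contributes nothing if its rank is at most $\gamma_i$. Otherwise it contributes $(1+\varepsilon)\ell+C\gamma_i$, which is at most $C\ell$. So only new members and copies of members of layer $i$ contribute. A member has at most one copy if it is not cut, and at most $C$ copies if it is. Finally, each of the at most $CM_{i-1}$ cells $Z$ contributes an additional $C\gamma_i$. Therefore
$$V_i\le(1+\varepsilon)\sum_{e\in\text{layer }i}\ell_e+C\sum_{\substack{e\in\text{layer }i\\ e\text{ cut}}}\ell_e+C\gamma_iM_i+C\gamma_{i-1}M_{i-1}.$$

For $e$ in layer $i$, write $r_e^-=\gamma_i$ and $r_e^+=\gamma_{i-1}$. The scales decrease geometrically, so $\sum_i\gamma_iM_i\le2\sum_e r_e^-$. Summing over $i$ gives
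$$V\le(1+\varepsilon)|S|+C\sum_e r_e^-+C\sum_{e\text{ cut}}\ell_e. \tag{1}$$

Now choose the trial uniformly at random. Different values of $s$ use disjoint sets of scales, all of the form $2^{-m}D$. Summing geometric series, we get
$$\mathbb E[r_e^-]\le 2r_e/k\le 2\ell_e/k,\qquad \mathbb E[r_e/r_e^+]\le 2/k .$$

Fix $s$, a level $i$ and a pair $(a,b)$. In units of $\gamma_i$, the corresponding lines have offset $K^i(aj_1+bj_2)/p$ modulo $1$. This is uniform on the multiples of $1/p$, because $p$ is an odd prime larger than $Q$. These lines thus separate a set of diameter at most $r$ with probability at most $2Qr/\gamma_i+1/p$.

Summing over $(a,b)$ and averaging over $s$, we find that $e$ is cut with probability at most $C/k+C/p$. Taking expectations in (1) proves the lemma. ∎

For $k,p\ge C/\varepsilon$ we obtain the factor $1+3\varepsilon$, and we then rescale $\varepsilon$. It remains to prove the two properties.

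## 4. Clustering by perimeter

Here $Q=1$ suffices, and rank equals size. We use the *restriction* of a hierarchy to a subset $R$. Its clusters are the sets $X\cap R$, for those clusters $X$ both of whose children meet $R$.

For Property A, restrict $S$ to each cell $Z$. Call $X\cap Z$ new if $X$ is large, and a copy otherwise. If $t_Z$ clumps meet $Z$, there are $t_Z-1$ new clusters in $Z$, each of perimeter at most $4\gamma$. The property follows from $\sum_Z t_Z\le C(M+1)$.

For Property B, choose one input point in each occupied cell and restrict $S$ to these points. The restriction has at most $C(M+1)$ clusters. They lie in distinct clusters of $S$, so their total perimeter is at most $L+C\gamma(M+1)$. Now replace each chosen point by its cell. Every hull stays within distance $\sqrt2\gamma$ of the old hull, so its perimeter grows by at most $2\sqrt2\pi\gamma$. Hence $\operatorname{opt}(\mathcal Z)\le L+C\gamma(M+1)$.

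Theorem 1 is proved.

## 5. Pants decompositions

Disjointness makes both properties harder. Clumps may interlock, so a curve around some of them can be much longer than their diameter. Also, arbitrarily many curves may pass through an occupied cell, and moving each of them around it could multiply their length by a constant. We overcome these difficulties in §5.2 and §5.3.

### 5.1 Preliminaries

A system is *complete* if, for some hierarchy on the objects, every cluster is the set of objects enclosed by one of its curves. Keeping a shortest curve for each cluster then gives a pants decomposition. We use two operations on systems.

**Squashing.** Let $H$ be a convex polygon, possibly degenerate, and let $\pi$ be the nearest-point projection onto $H$. For $0<\tau<1$, the map $z\mapsto(1-\tau)\pi(z)+\tau z$ is a piecewise linear homeomorphism of the plane. It fixes $H$ and is $1$-Lipschitz. For small $\tau$ it moves a given system arbitrarily close to $H$, and no curve gets longer.

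**Pushing.** Let $R$ be a polygonal disc, and let $z$ be an interior point on no curve. To *push $R$ from $z$* is to enlarge the face containing $z$ until it fills $R$, except for a thin collar along $\partial R$. More precisely:

- Each passage of a curve through $R$ is redrawn along the part of $\partial R$ that it separates from $z$.
- A closed curve in $R$ that surrounds $z$ is redrawn along all of $\partial R$.
- Any other closed curve in $R$ is shrunk to negligible length.

Nested pieces are drawn in their original order, so pushing is a homeomorphism of $R$ that fixes $\partial R$.

Collars are always taken sufficiently thin, and we ignore the arbitrarily small length that they add. An *edge* of a curve is a piece that runs along one straight segment. Pushing gives each passage at most a constant number of edges more than $R$ has sides.

### 5.2 Cutting a pants decomposition

Bounds of order $t\log t$ for the total pants length of spheres with $t$ punctures are known in a Riemannian setting [2]. Here we need a linear bound.

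**Lemma 2.** *Let $Z$ be a convex polygon, and let $B_1,\dots,B_t$ be disjoint simple polygons or points in its interior. If $Z$ and all the $B_j$ have boundary length at most $\lambda$, then the $B_j$ have a pants decomposition inside $Z$ of length at most $ct\lambda$.*

*Proof.* Assume $t\ge2$, and replace points by tiny triangles. Add a point at infinity, and let $B_0$ be the complement of the interior of $Z$.

Triangulate the space between $B_0,\dots,B_t$ by diagonals, and contract each $B_j$ to a vertex $b_j$. This gives a connected multigraph on the sphere whose faces have at most three sides. While some face has one or two sides, delete one of its edges. We end with a connected multigraph $G$ on $t+1$ vertices whose faces all have three sides. By Euler's formula it has $O(t)$ edges. Before the contraction, each face of $G$ is a disc bounded by three diagonals and three parts of polygon boundaries. Its boundary thus has length at most $5\lambda$.

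The second barycentric subdivision of $G$ is a simple triangulation of the sphere with $O(t)$ vertices. By Koebe's theorem [10, 5], every simple planar graph is the contact graph of round discs with disjoint interiors. Draw the subdivision by joining the centres of touching discs, and identify our sphere with this drawing. Let $D_j$ be the disc centred at $b_j$. The discs $D_0,\dots,D_t$ are pairwise disjoint. The edges of $G$ lie in the union of all the discs, and every disc other than the $D_j$ contains at most two radii of them.

Take a randomly shifted square containing the packing, and halve it recursively by vertical and horizontal lines in turn. Keep those rectangles both of whose halves contain one of $b_0,\dots,b_t$. There are $t$ such rectangles, and they define a hierarchy on these $t+1$ vertices.

We count incidences between discs and boundaries of kept rectangles. A rectangle with longer side $u$ meets $O(1)$ discs of diameter at least $u$. A disc of diameter $d<u$ meets the boundary of some rectangle with longer side $u$ with probability $O(d/u)$, and then it meets only $O(1)$ of them. Summing over $u$, we see that the expected number of incidences is $O(t)$. Fix a shift that achieves this.

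Discard the outermost rectangle, and shrink the others slightly so that their boundaries are disjoint. View their hierarchy as an unrooted tree, and root it at $b_0$. This gives a hierarchy on $b_1,\dots,b_t$. Each of its clusters except the full set is cut off by one of our curves.

Break the curves where they cross the boundary of some $D_j$, and where they cross an edge of $G$ outside the $D_j$. The incidence count shows that there are $O(t)$ pieces. Now transfer the drawing back to $Z$. Map each $D_j$, minus a tiny central disc, onto a thin collar of $B_j$, with radii running across the collar. Map the edges of $G$ to their diagonals.

A piece in $D_j$ is part of a convex curve, so it meets almost every radius at most twice. Its image has length at most $2\lambda$. Every other piece lies in one face of $G$. After we push that face from an arbitrary point, the piece has length at most $5\lambda$. Adding a curve along $\partial Z$ gives a complete system of length $O(t\lambda)$. ∎

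We now prove Property A. Fix an occupied cell $Z$. Take the curves of $S$ that are not large and enclose a point in $Z$. Squash them towards the convex hull of the points in $Z$, so that they lie in $Z$. Each image encloses the same points of $Z$ as before.

The $t_Z$ clumps that meet $Z$ have become disjoint polygons or points of boundary length at most $\gamma$. Lemma 2, with $\lambda=4\gamma$, completes the system by new curves of total length $O(t_Z\gamma)$. Over all cells, this is at most $C\gamma(M+1)$. Keep a shortest curve for each cluster to obtain $S_Z$.

Copies are no longer than their originals. As for ranks, let a copy come from $e$. The rank of $e$ is the length of $e$ or of an ancestor $e'$ in the same clump. In the latter case, the curve kept for the points of $e'$ in $Z$ is no longer than $e'$, and it is the copy itself or one of its ancestors. So the rank does not increase either. This proves Property A.

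### 5.3 Thickening the punctures

We turn to Property B. Fix one compact convex polygon in each occupied cell, and call these polygons the *objects*.

Surround every clump that is a single point by a tiny curve. Let $\Sigma$ consist of the $M$ large curves and the $M+1$ curves around the clumps. Its length satisfies $L'\le L+(M+1)\gamma$. Colour the interiors of the clump curves *black*, so that every input point is black.

We will deform $\Sigma$ by homeomorphisms of the plane. The black regions move with the curves, while the input points and the objects stay fixed.

**Lemma 3.** *For a suitable $Q=Q(\varepsilon)$, the system $\Sigma$ can be deformed so that:*

1. *every object is entirely black;*
2. *the total length is at most $(1+c\varepsilon)L'+C\gamma(M+1)$;*
3. *the clump curves have total length at most $C\gamma(M+1)$, and each has diameter at most $C\gamma$.*

*Proof.* We first find a scale at which the curves are mostly straight. We then simplify the drawing at that scale, leaving every input point close to a black polygon. Finally, we widen those polygons slightly.

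Let $q=\lceil1/\varepsilon\rceil$. Let $\eta\le 1/32$ be a power of $1/2$, to be fixed in Step 3. The constants $C_0,C_1,C_2$ below depend on $q$ but not on $\eta$.

**Step 1: choosing a scale.** Put $J=\lceil1/(\varepsilon\eta^2)\rceil$. Define $\sigma_1>\dots>\sigma_{J+1}=\gamma$ by $\sigma_{j+1}=\eta\sigma_j/4$. Take nested square grids with these side lengths and a common uniformly random shift.

Grid $j$ breaks the curves that meet it into *arcs*. The other curves are *loops*. The *chord* of an arc is the segment joining its ends. An arc is *flat* if it stays within distance $\eta\sigma_j$ of its chord, and *bent* otherwise.

Let $\Lambda_j$ be the total length of the chords for grid $j$. By the triangle inequality, $\Lambda_1\le\dots\le\Lambda_{J+1}\le L'$.

Consider a bent arc of grid $j$ with ends $u$ and $v$. Squares of grid $j+1$ have diameter less than $\eta\sigma_j/2$. So the arc crosses that grid at a point $z$ whose distance from the segment $uv$ exceeds $\eta\sigma_j/2$. An ellipse lies within its semi-minor axis of the segment joining its foci, and hence
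$$|uz|+|zv|\ge\sqrt{|uv|^2+\eta^2\sigma_j^2}\ \ge\ |uv|+\eta^2\sigma_j/4 .$$
Each bent arc therefore contributes at least $\eta^2\sigma_j/4$ to $\Lambda_{j+1}-\Lambda_j$.

Choose $j\in\{1,\dots,J\}$ uniformly at random. By telescoping, $\sigma_j$ times the number of bent arcs has expectation at most $4L'/(J\eta^2)\le4\varepsilon L'$. Also, a curve of length $\ell$ has at most $2\ell/\sigma_j$ arcs in expectation over the shift. By Markov's inequality, we can fix $j$ and a generic shift such that, with $\sigma=\sigma_j$,
$$\#\text{arcs}\le\frac{8L'}{\sigma},\qquad \#\text{bent arcs}\le\frac{16\varepsilon L'}{\sigma},\qquad \#\text{arcs of clump curves}\le8(M+1). \tag{2}$$
There are at most $2M+1$ loops. Put $\delta=\eta\sigma$, which is a multiple of $4\gamma$. The squares of the chosen grid are called *boxes*.

**Step 2: simplifying each box.** Divide the boundary of a box into $4q$ intervals of length $\sigma/q$, each contained in one side.

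A flat arc with both ends in one interval $I$ bounds, together with a part of $I$, a disc that we call a *cap*. Such a cap lies within distance $\delta$ of $I$. Flatten all caps at $I$, with their contents, into a thin strip along $I$ that the remaining arcs cross only at their ends. If one of these caps contained an input point, the strip contains a black point, and we push the strip from it. Each arc or loop gains $O(\sigma/q)$ in length. From now on we leave the strips untouched.

Every other flat arc joins two different intervals. The flat arcs that join a given pair of intervals are linearly ordered. Call the first and the last of them *walls*. The walls divide the box into a number of *tiles* that is bounded in terms of $q$.

Apply a homeomorphism of the box that moves each wall to its chord. A chord lying in a side of the box is drawn just inside the box. A tile $\Phi$ becomes a convex polygon $[\Phi]$, which may have negligible width. The original boundary of $\Phi$ lies in the $\delta$-neighbourhood of $[\Phi]$. That neighbourhood is convex, so it contains all of $\Phi$.

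Now push every $[\Phi]$. If $\Phi$ contained an input point outside the caps, push from a black point. Otherwise push from any point.

A flat arc that is not a wall and lies in no cap sits between two walls joining the same pair of intervals. It now follows one of those walls and parts of the two intervals. Its length exceeds that of its own chord by $O(\sigma/q)$. We have reached the following situation.

- Each flat arc has gained at most $c\varepsilon\sigma$ in length.
- Each bent arc or loop has length at most $c\sigma$.
- Each arc or loop has at most $C_0$ edges.
- Each box contains a family of black convex polygons and segments, with at most $C_0$ sides in total. Every input point of the box lies within distance $2\delta$ of one of them.

For the last item, take slightly smaller versions of the strips and tiles that were pushed from black points. We call these sets *cores*. A segment counts as its own only side. We may assume that no side of a core lies on a line through two points of $\gamma\mathbb Z^2$.

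**Step 3: widening the cores.** We process the boxes in 16 rounds, according to their coordinates modulo 4. Within a box we process the sides of its cores one at a time. Doing so will push certain convex lattice polygons, which we call *pads*, always from a black point.

Let $g$ be the current side. The boundaries of the earlier pads divide $g$ into pieces. Apart from collars at its ends, each piece is black. Indeed, either no pad has touched it, or it became black when the last pad containing it was pushed.

Treat the pieces in their order along $g$. For a piece $h$, choose at each of its ends a square of side $6\delta$, with corners in $\gamma\mathbb Z^2$, that contains the disc of radius $2\delta$ about that end in its interior. The pad $R$ is the convex hull of these two squares. It contains the $2\delta$-neighbourhood of $h$ and lies in its $9\delta$-neighbourhood.

The pads of the preceding pieces of $g$ cover at most the first $9\delta$ of $h$. So $h$ still contains a black segment $h'$, possibly a single point, with $|h'|\ge|h|-10\delta$. In particular,
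$$|\partial R|\le2|h'|+c\delta. \tag{3}$$
Push $R$ from a point of $h'$.

Suppose that a passage $\alpha$ through $R$ is replaced by the boundary path $\beta$. The closed curve formed by $\alpha$ and $\partial R\setminus\beta$ surrounds $h'$, so
$$|\alpha|+|\partial R|-|\beta|\ge2|h'|.$$
With (3), this gives $|\beta|\le|\alpha|+c\delta$. Likewise, a closed curve inside $R$ gains at most $c\delta$.

We next bound the number of pads and passages. Pads from a box stay in the $3\times3$ block of boxes around it, and the blocks of one round are disjoint. If $N$ earlier pads come from the boxes of the current block, then $g$ has at most $2N+1$ pieces. By induction over the sides and the 16 rounds, each box produces at most $C_1$ pads. Moreover, each round moves a point of a curve by $O(\sigma)$, so the total displacement is $O(\sigma)$.

Charge each passage, together with its new edges, to the arc or loop on which it begins. An edge enters a convex pad at most once, and pads have at most eight sides. So one push multiplies the number of edges of an arc or loop by at most a constant. Each arc or loop is affected by $O(C_1)$ pushes and starts with at most $C_0$ edges. It therefore gains at most $C_2\delta=C_2\eta\sigma$ in this step.

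Now fix $\eta\le\varepsilon/C_2$, and then fix an integer $Q\ge3\sigma_1/\gamma$. Both depend only on $\varepsilon$, and $\sigma\le C\gamma$.

**Step 4: checking the claims.** Steps 2 and 3 add $O(\varepsilon\sigma)$ to each flat arc, and they leave each bent arc or loop with length $O(\sigma)$. By (2), the total increase is at most $c\varepsilon L'+c\sigma(M+1)$. This is claim 2.

The clump curves consist of $O(M+1)$ arcs and loops, each now of length $O(\sigma)$. They started with diameter at most $\gamma$ and have moved by $O(\sigma)$. This is claim 3.

For claim 1, note that by the choice of $Q$ every side of a pad lies on a line of $\mathcal L(\gamma)$. So a cell is either contained in a given pad or disjoint from it. Let $Z$ be an occupied cell. If some pad contains $Z$, its object became black when the last such pad was pushed, because the collars are thin. It then stayed black.

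Otherwise $Z$ avoids all pads. An input point in $Z$ is then farther than $2\delta$ from every side of every core. It lies within $2\delta$ of some core, so it lies inside that core. The boundary of the core is covered by pads, so all of $Z$ lies inside the core. Hence $Z$ was black after Step 2 and was not touched afterwards. ∎

To finish the proof of Property B, consider a deformed clump curve $\kappa$. By claim 3, it encloses at most $C$ objects. If it encloses more than two, take an object with a leftmost point, and join that point to $\kappa$ by a horizontal segment going left. Draw a new curve just inside $\kappa$ that detours around the segment and the object, so as to exclude that object. Its length is at most $|\kappa|+C\gamma$. Repeat with the new curve until two objects remain. The added curves have total length at most $C(|\kappa|+\gamma)$.

The deformation has preserved the binary nesting of $\Sigma$, and every object lies inside a clump curve. The resulting system is therefore complete. By claims 2 and 3, its length is at most $(1+c\varepsilon)L+C\gamma(M+1)$, whatever objects were chosen. Rescaling $\varepsilon$ gives Property B. Together with Lemma 1, this proves the first statement of Theorem 2.

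### 5.4 Omitting the outermost curve

Let $\mathrm{OPT}'$ be the optimum without the outermost curve, and let $h\le4D$ be the perimeter of $P$. By squashing, the optimum with that curve equals $\mathrm{OPT}'+h$.

If $h\le20\,\mathrm{OPT}'$, run our algorithm with $\varepsilon/21$ and drop the outermost curve. That curve has length at least $h$, so the remaining curves have length at most $(1+\varepsilon)\mathrm{OPT}'$.

Otherwise $\mathrm{OPT}'<D/5$. In any nearly optimal solution, the two top-level parts then have diameter less than $D/10$. So they are the two subsets obtained by halving the longer side of the bounding box. Solve these subsets separately, each with its outermost curve. The total length is at most $(1+\varepsilon)\mathrm{OPT}'<2D/5$. Each subset contains a point at distance $D/2$ from the halving line, so no curve reaches that line.

We try both methods, discard the second if one of its curves reaches the halving line, and keep the shorter result. Theorem 2 is proved.

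## 6. Conclusions

Both minimum-perimeter hierarchical clustering and shortest pants decomposition of a planar point set have deterministic approximation schemes that run in time $O(n\log n)$ for fixed $\varepsilon$. The analysis uses only Properties A and B, so it may apply to other costs on hierarchies.

Three questions remain open:

1. Can the dependence on $\varepsilon$ be reduced to $2^{\operatorname{poly}(1/\varepsilon)}$?
2. Do the hyperbolic versions of these problems, for which [8] gives constant factors, have approximation schemes? Our method does not cover them, since thickening a large hyperbolic cluster multiplies its perimeter by a constant.
3. Can point punctures be replaced by polygonal holes, as asked in [16]? On general surfaces, even the order of the optimal total length is a subject of study, see [3].
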